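\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddc}{dd^c}

\begin{document}

\title[Inequalities between dynamical degrees]{Sharp inequalities between the dynamical degrees of H\'enon-like and polynomial-like maps}
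\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical degrees $d_s$ of a H\'enon-like or polynomial-like map are known to be non-decreasing up to the main one. We prove that $d_s^{1/s}$ is non-increasing. Conversely, every sequence with these two properties is the sequence of degrees of a horseshoe, up to a factor depending only on the dimension. In particular, log-concavity holds with at most two expanding directions and fails with three or more. For polynomial-like maps, we obtain such a description jointly for the degrees defined by currents and those defined by smooth forms. The proofs use Yau's theorem, a fixed point argument, and the Sobolev inequality on complex submanifolds.
\end{abstract}

\maketitle

\noindent
{\bf Notation.} We write $\D$ for the unit disc of $\C$ and $\N:=\{0,1,2,\dots\}$. Given $1\le p\le k$, points of $\C^k=\C^p\times\C^{k-p}$ are written $x=(z,w)$. The sets $M''\Subset M'\Subset M\Subset\C^p$ and $N''\Subset N'\Subset N\Subset\C^{k-p}$ are open and convex, and $D:=M\times N$, $D':=M'\times N'$, $D'':=M''\times N''$. The projections of $D$ on its factors are $\pi_M$ and $\pi_N$. If $p=k$, then $N=N'=N''$ is a point.

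We set $\ddc:=\frac i\pi\partial\bar\partial$ and $\omega:=\ddc\|x\|^2$. A positive current $S$ of bi-dimension $(s,s)$ has mass $\|S\|_W:=\int_WS\wedge\omega^s$ on a set $W$. An inequality between forms means that the difference is strongly positive, so that it can be tested against any positive current. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Such constants never depend on the number $n$ of iterations.

\section{Introduction}

Consider a dominant meromorphic self-map $f$ of a compact K\"ahler manifold $(X,\omega_X)$ of dimension $k$. Its dynamical degree $\lam_s$ is the exponential growth rate of $\int_X (f^n)^*\omega_X^s\wedge\omega_X^{k-s}$, see \cite{DS04}. By the Khovanskii--Teissier inequalities, $\log\lam_s$ is a concave function of $s$ \cite{Gromov}. This constrains the degrees in two ways. They increase up to a maximal one and then decrease. They also cannot increase too fast, since $\lam_s^{1/s}$ is non-increasing.

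\medskip

This paper is about two classes of local dynamical systems, for which no Hodge theory is available. A \emph{polynomial-like map} is a proper holomorphic map $f\colon U\to V$, where $U\Subset V\Subset\C^k$ are open and $V$ is convex \cite{DS03,DS10}. A \emph{H\'enon-like map} is a biholomorphism from a vertical open subset of $D=M\times N$ onto a horizontal one, subject to a boundary condition which makes it expand along $M$ and contract along $N$ \cite{DNS,DS06,Dujardin}. Both are \emph{horizontal-like maps}, the former with $p=k$ and the latter with $p<k$. See Section \ref{s:degrees} for the definitions.

Such a map has two kinds of degrees of order $0\le s\le p$. The degree of type I, $\lam_s^+$, is the growth rate of the mass of $(f^n)_*(\omega^{k-s})$. The degree of type II, $d_s^+$, is the growth rate of the supremum of the masses of $(f^n)_*(S)$, over the horizontal positive closed currents $S$ of bi-dimension $(s,s)$ and mass $1$. For a H\'enon-like map, $\lam_s^-$ and $d_s^-$ denote the degrees of $f^{-1}$, for $0\le s\le k-p$. Answering a question from \cite{DNS}, Bianchi, Dinh and Rakhimov \cite{BDR} proved that
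\begin{equation}\label{e:BDR}
\lam_0^+\le\lam_1^+\le\dots\le\lam_p^+=d\qquad\text{and}\qquad 1=d_0^+\le d_1^+\le\dots\le d_p^+=d,
\end{equation}
where $d$ is an integer, the \emph{main dynamical degree}. This result is used in \cite{BDR2,LZ} in the study of Green currents and periodic points. To our knowledge, \eqref{e:BDR} and the elementary bound $\lam_s^+\le d_s^+$ were the only general relations known between the degrees. In particular, it was not known whether the degrees of type II are log-concave.

\medskip

We settle this question and find the inequalities that replace log-concavity. Quantitative versions of the next two theorems are given in Propositions \ref{p:I} and \ref{p:II}.

\begin{theorem}\label{t:HL}
Let $1\le p<k$ and let $f$ be a H\'enon-like map on $D=M\times N\subset\C^p\times\C^{k-p}$. Then
\[
d_1^+\ge(d_2^+)^{1/2}\ge\dots\ge(d_p^+)^{1/p}\qquad\text{and}\qquad d_1^-\ge(d_2^-)^{1/2}\ge\dots\ge(d_{k-p}^-)^{1/(k-p)}.
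\]
Moreover, $(\lam_s^+)^{1/(k-s)}$ is non-decreasing for $0\le s\le p-1$, and $(\lam_s^-)^{1/(k-s)}$ is non-decreasing for $0\le s\le k-p-1$.
\end{theorem}

The topological entropy $h_t(f)$ equals $\log d$ \cite{DNS,DS06}. By \eqref{e:BDR}, each $\log d_s^+$ is a lower bound for the entropy. It now also gives an upper bound.

\begin{corollary}
For $f$ as in Theorem \ref{t:HL} and $1\le s\le p$, we have $\log d_s^+\le h_t(f)\le\frac ps\log d_s^+$.
\end{corollary}

\begin{theorem}\label{t:PL}
The degrees of a polynomial-like map in dimension $k$ satisfy
\[
d_1^+\ge(d_2^+)^{1/2}\ge\dots\ge(d_k^+)^{1/k}\qquad\text{and}\qquad(\lam_0^+)^{1/k}\le(\lam_1^+)^{1/(k-1)}\le\dots\le\lam_{k-1}^+.
\]
\end{theorem}

To state the converse, call a pair of sequences of positive numbers $(a_s,b_s)_{0\le s\le p}$ \emph{$p$-admissible} if
\begin{enumerate}
\item[(A1)] $1=a_0\le a_1\le\dots\le a_p$ and $a_1\ge a_2^{1/2}\ge\dots\ge a_p^{1/p}$;
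\item[(A2)] $b_0\le b_1\le\dots\le b_p$ and $b_0^{1/p}\le b_1^{1/(p-1)}\le\dots\le b_{p-1}$;
\item[(A3)] $b_s\le a_s$ for all $s$, and $b_p=a_p$.
\end{enumerate}
By the results above, $(d_s^+,\lam_s^+)$ is $k$-admissible for a polynomial-like map. For a H\'enon-like map, $(d_s^+,\max(1,\lam_s^+))$ is $p$-admissible and $(d_s^-,\max(1,\lam_s^-))$ is $(k-p)$-admissible.

\begin{theorem}\label{t:converse}
For every $k\ge1$ there is a constant $C_k$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] For every $k$-admissible pair $(a_s,b_s)$, there is a polynomial-like map in dimension $k$ for which all the ratios $d_s^+/a_s$ and $\lam_s^+/b_s$ lie in $[C_k^{-1},C_k]$.
\item[{\rm(ii)}] Let $1\le p<k$, let $(a_s^+,b_s^+)$ be $p$-admissible and $(a_s^-,b_s^-)$ be $(k-p)$-admissible, with $a_p^+=a_{k-p}^-$. There is a H\'enon-like map on $\D^p\times\D^{k-p}$ for which all the ratios $d_s^\pm/a_s^\pm$ and $\lam_s^\pm/b_s^\pm$ lie in $[C_k^{-1},C_k]$.
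\end{enumerate}
\end{theorem}

Admissibility is preserved by taking positive powers. Hence, for polynomial-like maps, every linear inequality between the logarithms of the degrees which holds in general is a consequence of (A1)--(A3). The same is true for the numbers $d_s^\pm$ and $\max(1,\lam_s^\pm)$ attached to H\'enon-like maps. Sequences of integers which satisfy (A1) with a fixed margin are even attained exactly, see Proposition \ref{p:exact}. Our examples also decide the question of log-concavity.

\begin{corollary}\label{c:concave}
Fix $1\le p\le k$ and consider the H\'enon-like maps (if $p<k$) or the polynomial-like maps (if $p=k$) with these dimensions. The sequence $(d_s^+)_{0\le s\le p}$ is log-concave for all of them if and only if $p\le2$. For $p\ge3$, one of them has
\[
(d_0^+,d_1^+,d_2^+,d_3^+)=(1,3,5,9).
\]
The sequence $(\lam_s^+)_{0\le s\le p}$ is log-concave for all of them if and only if $p=1$.
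\end{corollary}

Two points are not settled here. We do not determine the exact set of sequences of degrees, but only this set up to the factor $C_k$. Also, for the degrees of type I of a H\'enon-like map which are smaller than $1$, a gap remains between the exponents $1/(k-s)$ in Theorem \ref{t:HL} and the exponents $1/(p-s)$ in (A2).

\medskip

Let us describe the proof of the main inequality $d_t^+\le(d_s^+)^{t/s}$, for $s<t$. A direct approach would start from a current of dimension $t$ with fast growth, and cut it down to one of dimension $s$. This calls for a Hodge index theorem on the current, which is false already for reducible varieties. We argue on the dual side instead. We look for a K\"ahler form $\Omega$, with a potential of size $O(n)$, such that
\[
(f^n)^*\omega^s\le (d_s^++o(1))^n\,\Omega^s\quad\text{at every point.}
\]
Linear algebra then gives the same bound in degree $t$, with the constant raised to the power $t/s$. That bound can be integrated against any current.

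Let $\beta$ be a cut-off of $(f^n)^*\omega$. The natural candidate for $\Omega$ is a solution of the inverse Hessian equation $\beta^s\wedge\Omega^{k-s}=c\,\Omega^k$. Indeed, testing the definition of $d_s^+$ on $\Omega^{k-s}$ would bound $c$. However, this equation is obstructed even for closed $\beta$, see \cite{Chen,DP}. We show that on a torus the corresponding \emph{inequality} can always be solved, at the cost of a bounded factor. For this we insert in the equation a convolution with a slowly decaying kernel, and combine Yau's theorem with Schauder's fixed point theorem. The use of Yau's theorem to prove inequalities of Khovanskii--Teissier type goes back to Demailly \cite{Dem93}. As in \cite{BDR}, Skoda's estimate allows us to work at an exponentially small scale with only a polynomial loss.

The inequalities for the degrees of type I are isoperimetric in nature. They come from the Michael--Simon inequality on random slices. The examples are affine horseshoes assembled from pieces of different dimensions. They defeat log-concavity for the same reason as the reducible correspondences of Truong \cite{Truong}, see also \cite{LV}: a sum of log-concave sequences need not be log-concave.

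\subsection*{Organization of the paper}
Section \ref{s:kahler} contains the construction of the K\"ahler form, and involves no dynamics. Section \ref{s:degrees} collects the definitions and the known facts that we use. The inequalities for the degrees of types I and II are proved in Sections \ref{s:I} and \ref{s:II}. Theorem \ref{t:converse} and Corollary \ref{c:concave} are proved in Section \ref{s:horseshoes}.

\section{K\"ahler forms dominating a Hermitian form}\label{s:kahler}

Throughout this section, $\T$ is the quotient of $\C^k$ by a lattice of rank $2k$, endowed with the flat form $\omega$. We compare forms at different points by translation. The form $\beta$ below need not be closed.

\begin{theorem}\label{t:kahler}
Let $1\le s\le k-1$ and $0<\eps\le1/2$. Let $\beta$ be a smooth strictly positive $(1,1)$-form on $\T$ such that
\begin{equation}\label{e:slow}
\beta(x-y)\ge\tfrac12\beta(x)\quad\text{for all }x\in\T\text{ and }\|y\|\le\eps.
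\end{equation}
Then there is a K\"ahler form $\Omega=\omega+\ddc v$ on $\T$ such that, setting $m:=\int_\T\beta^s\wedge\Omega^{k-s}$, we have
\begin{enumerate}
\item[{\rm(i)}] $\|v\|_\infty\le C|\log\eps|$;
\item[{\rm(ii)}] $\beta^s\wedge\Omega^{k-s}\le Cm\,\Omega^k$;
\item[{\rm(iii)}] $\beta^t\le Cm^{t/s}\,\Omega^t$ for all $s\le t\le k$.
\end{enumerate}
The constant $C$ depends only on $\T$.
\end{theorem}

Let $\Pc$ be the set of $\omega$-psh functions $u$ on $\T$ with $\int u\,\omega^k=0$. We need two classical facts, for which we also refer to \cite{GZ}.

First, $\Pc$ is a compact convex subset of $L^1(\T)$. By the uniform version of Skoda's estimate \cite{Skoda}, there are constants $a,A>0$ such that
\begin{equation}\label{e:skoda}
u\le A\quad\text{and}\quad\int_\T e^{-au}\omega^k\le A\quad\text{for all }u\in\Pc.
\end{equation}

Second, let $\mu$ be a smooth strictly positive volume form with $\int\mu=\int\omega^k$. By Yau's theorem \cite{Yau}, there is a unique smooth $u\in\Pc$ such that $(\omega+\ddc u)^k=\mu$. The linearization of this equation is the Laplacian of $\omega+\ddc u$. So the inverse function theorem and uniqueness show that $u\in\Cc^{2,1/2}$ depends continuously on $\mu\in\Cc^{0,1/2}$.

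\begin{proof}[Proof of Theorem \ref{t:kahler}]
Define a probability density on $\C^k$ by
\[
\rho(y):=c_k\,\eps^{-2k}\exp\big(-\sqrt{1+\|y/\eps\|^2}\big).
\]
The number $c:=\int_{\|y\|\le\eps}\rho>0$ depends only on $k$. The sum of the translates of $\rho$ by the lattice is a smooth strictly positive function on $\T$, which is $\lesssim\eps^{-2k}$. Since $\log\rho$ is $\eps^{-1}$-Lipschitz, we have $\rho(y'-y)\ge e^{-1}\rho(y')$ for all $y'$ and all $\|y\|\le\eps$.

For $u\in\Pc$, set
\[
\Omega_u:=\omega+\ddc(u*\rho)=(\omega+\ddc u)*\rho.
\]
The current $\omega+\ddc u$ is positive and its average over $\T$ is $\omega$. Hence $\Omega_u$ is a K\"ahler form, and the last property of $\rho$ gives
\begin{equation}\label{e:harnack}
\Omega_u(x-y)\ge e^{-1}\Omega_u(x)\quad\text{for all }x\in\T\text{ and }\|y\|\le\eps.
\end{equation}
Set $m(u):=\int\beta^s\wedge\Omega_u^{k-s}>0$ and $V:=\int\omega^k$. Let $\Phi(u)\in\Pc$ be the smooth solution of
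\[
(\omega+\ddc\Phi(u))^k=\frac V{m(u)}\,\beta^s\wedge\Omega_u^{k-s}.
\]
The map $u\mapsto\Omega_u$ is continuous from $L^1$ to $\Cc^\infty$. So $\Phi\colon\Pc\to\Pc$ is continuous for the $L^1$ topology, and it has a fixed point $u$ by Schauder's theorem. This function is smooth. We put
\[
v:=u*\rho,\qquad\Theta:=\omega+\ddc u,\qquad\Omega:=\Omega_u=\Theta*\rho,\qquad m:=m(u).
\]

By \eqref{e:skoda} and Jensen's inequality, $v\le A$ and $e^{-av}\le(e^{-au})*\rho\lesssim\eps^{-2k}$. This proves (i).

Define positive functions $g,G$ by $\Theta^k=g\,\omega^k$ and $\Omega^k=G\,\omega^k$. Since $u$ is a fixed point,
\[
g\,\omega^k=\frac Vm\,\beta^s\wedge\Omega^{k-s}.
\]
Wedge products of positive $(1,1)$-forms are monotone in each factor. So \eqref{e:slow} and \eqref{e:harnack} give $g(x-y)\ge e^{-k}g(x)$ for $\|y\|\le\eps$. The function $\det^{1/k}$ is concave on positive Hermitian matrices, and $\Omega=\Theta*\rho$. Therefore
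\[
G(x)^{1/k}\ge\int_{\C^k}g(x-y)^{1/k}\rho(y)\,dy\ge c\,e^{-1}g(x)^{1/k}.
\]
Thus $g\le(e/c)^kG$, which is (ii).

Finally, fix a point and choose linear coordinates there in which $\Omega=\sum e_i$ and $\beta=\sum\mu_ie_i$, where $e_i:=\ddc|x_i|^2$ and $\mu_1\ge\dots\ge\mu_k>0$. We have
\[
\beta^s\wedge\Omega^{k-s}=\binom ks^{-1}\Big(\sum_{|I|=s}\prod_{i\in I}\mu_i\Big)\Omega^k,
\]
so $\mu_1\cdots\mu_s\lesssim m$ by (ii). If $|I|=t\ge s$, then
\[
\prod_{i\in I}\mu_i\le\mu_1\cdots\mu_t\le(\mu_1\cdots\mu_s)^{t/s}\lesssim m^{t/s}.
\]
Expanding $\beta^t$ and $\Omega^t$ in terms of the forms $\bigwedge_{i\in I}e_i$ gives (iii).
\end{proof}

\section{Dynamical degrees and cut-off functions}\label{s:degrees}

We recall the setting of \cite{BDR,DNS,DS06}. A subset of $D=M\times N$ is \emph{horizontal} if its projection on $N$ is relatively compact in $N$. A current is horizontal if its support is. When $p=k$, every set is horizontal.

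\begin{definition}
Let $f$ be a holomorphic map with finite fibers from an open subset $D_1$ of $D$ to $D$. It is \emph{horizontal-like} if its graph $\Gamma$ is closed in $D\times D$, and $\overline\Gamma$ meets neither $(\partial M\times\overline N)\times\overline D$ nor $\overline D\times(\overline M\times\partial N)$. It is \emph{H\'enon-like} if moreover $p<k$ and $f$ is injective. For $p=k$ we set $\partial N:=\varnothing$ and obtain the \emph{polynomial-like} maps. The set $D_1$ is not required to be connected.
\end{definition}

From now on, $f$ is H\'enon-like or polynomial-like. We take $M''$ and $N''$ so large that
\begin{equation}\label{e:incl}
\pi_M(D_1)\Subset M''\quad\text{and}\quad\pi_N(f(D_1))\Subset N''.
\end{equation}
For $n\ge1$, let $D_n$ be the domain of $f^n$. For $E\subset D$, set
\[
E_n:=\{x\in D_n:\ x\in E\text{ and }f^n(x)\in E\}.
\]
If $x\in D_n$, the points $f(x),\dots,f^{n-1}(x)$ belong to $D''$ by \eqref{e:incl}. So $D'_n$ is the domain of the $n$-th iterate of the restriction of $f$ to $D'$, and similarly for $D''_n$.

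\begin{definition}
For $0\le s\le p$, set
\[
\lam_{s,n}(D'):=\int_{D'_n}\omega^{k-s}\wedge(f^n)^*\omega^s\quad\text{and}\quad d_{s,n}(D'):=\sup_S\int_{D'_n}S\wedge(f^n)^*\omega^s,
\]
where $S$ ranges over the horizontal positive closed currents of bi-dimension $(s,s)$ and mass $1$ on $D'$. The \emph{dynamical degrees of types I and II} are
\[
\lam_s^+:=\limsup_{n\to\infty}\lam_{s,n}(D')^{1/n}\quad\text{and}\quad d_s^+:=\limsup_{n\to\infty}d_{s,n}(D')^{1/n}.
\]
If $f$ is H\'enon-like, then $f^{-1}$ is H\'enon-like on $N\times M$. We set $\lam_s^-(f):=\lam_s^+(f^{-1})$ and $d_s^-(f):=d_s^+(f^{-1})$ for $0\le s\le k-p$.
\end{definition}

In particular, it is enough to prove the inequalities for $\lam_s^+$ and $d_s^+$. We use the following results, see \cite[Theorems 1.1 and 1.3, and Section 3]{BDR}. The degrees do not depend on $D'$; in particular they can be computed with $D''$. They satisfy \eqref{e:BDR} and $\lam_s^+\le d_s^+$. In the H\'enon-like case, $f$ and $f^{-1}$ have the same main degree.

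\begin{lemma}\label{l:cutoff}
Let $K\subset D'$ be a compact set containing $D''$. Let $0\le\chi\le1$ be a smooth function supported in $K$. Then $K_n$ is compact and $\chi_n:=\chi\cdot(\chi\circ f^n)$, extended by zero, is smooth and supported in $K_n$. There are constants $C,L$ such that, for all $n\ge1$,
\begin{enumerate}
\item[{\rm(i)}] the forms $\pm\ddc\chi_n$ and $d\chi_n\wedge d^c\chi_n$ are at most $C(\omega+(f^n)^*\omega)$ on $D_n$;
\item[{\rm(ii)}] the $\Cc^1$-norms of $\chi_n$ and $\chi_n\,(f^n)^*\omega$ are at most $L^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K_1$ is a projection of the compact set $\Gamma\cap(K\times K)$. Since $K\supset D''$, a point $x$ is in $K_n$ if and only if $x,f(x),\dots,f^{n-1}(x)$ are in $K_1$. So $K_n$ is compact, by induction. The function $\chi_n$ is the pull-back of the fixed function $\chi(x)\chi(y)$ by the holomorphic map $x\mapsto(x,f^n(x))$. This gives (i). The derivatives of $f$ of order at most $2$ are bounded on $K_1$, so (ii) follows from the chain rule.
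\end{proof}

If $\chi=1$ on $D''$, then $\chi_n=1$ on $D''_n$, which is not empty since $d\ge1$. By (ii), $D'_n$ then contains a ball of radius $\gtrsim L^{-n}$. Hence $\lam_0^+>0$, and all the degrees are positive.

We will also use the Chern--Levine--Nirenberg inequality \cite[Chapter III]{Demailly}. Let $W\subset\C^k$ be open and $E\Subset W$. If $S$ is a positive closed current of bi-dimension $(t,t)$ on $W$ and $u_1,\dots,u_t$ are smooth psh functions on $W$, then
\begin{equation}\label{e:CLN}
\int_ES\wedge\ddc u_1\wedge\dots\wedge\ddc u_t\le C_{E,W}\|S\|_W\prod_{i=1}^t\|u_i\|_{L^\infty(W)}.
\end{equation}

\begin{lemma}\label{l:CLN}
Let $S$ be a horizontal positive closed current of bi-dimension $(t,t)$ and mass $1$ on $D''$. For smooth psh functions $u_1,\dots,u_t$ on $D$, we have
\[
\int_{D''_n}S\wedge\ddc u_1\wedge\dots\wedge\ddc u_t\le C\prod_{i=1}^t\|u_i\|_{L^\infty(D)},
\]
where $C$ is independent of $S$, $n$, and the $u_i$.
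\end{lemma}

\begin{proof}
Being horizontal, $S$ extends by zero to a closed current on $W:=M''\times N$. Apply \eqref{e:CLN} with $E:=\pi_M(D_1)\times N''$. This set contains $D''_n$, and $E\Subset W$ by \eqref{e:incl}.
\end{proof}

\section{Inequalities for the dynamical degrees of type I}\label{s:I}

In this section we prove the assertions on the degrees of type I in Theorems \ref{t:HL} and \ref{t:PL}. They follow from the next statement.

\begin{proposition}\label{p:I}
Let $1\le s\le p-1$ and $\gamma:=(k-s+1)/(k-s)$. Then
\[
\lam_{s-1,n}(D'')\lesssim\Big(\sum_{i=0}^s\lam_{i,n}(D')\Big)^\gamma.
\]
In particular, $\lam_{s-1}^+\le(\lam_s^+)^\gamma$.
\end{proposition}

The proof uses the Michael--Simon inequality \cite{MS}. On a minimal submanifold $X$ of a Euclidean space, of real dimension $l$, it reads $\|h\|_{L^{l/(l-1)}}\le C_l\|\nabla h\|_{L^1}$ for $\Cc^1$ functions $h\ge0$ with compact support in $X$. For $l>2$, applying it to $h^{2(l-1)/(l-2)}$ and using the Cauchy--Schwarz inequality gives $\|h\|_{L^{2l/(l-2)}}\le C_l'\|\nabla h\|_{L^2}$. Complex submanifolds are minimal. Hence, if $X$ is a complex submanifold of dimension $j+1\ge2$ of an open subset of $\C^k$, then
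\begin{equation}\label{e:MS}
\int_Xh^{2(j+1)/j}\,\omega^{j+1}\le C\Big(\int_Xdh\wedge d^ch\wedge\omega^j\Big)^{(j+1)/j},
\end{equation}
where $C$ depends only on $j$.

\begin{proof}[Proof of Proposition \ref{p:I}]
Set $j:=k-s$, so that $\gamma=(j+1)/j$. Write $f^n=F=(F_1,\dots,F_k)$ and $\theta:=\omega+F^*\omega$. Choose compact sets $D'\supset K^0\supset K^1\supset\dots\supset K^s=\overline{D''}$, each contained in the interior of the previous one. For $1\le r\le s$, fix a smooth function $0\le\chi^r\le1$, equal to $1$ on $K^r$ and supported in $K^{r-1}$. The function $\chi_n^r$ of Lemma \ref{l:cutoff} is equal to $1$ on $K_n^r$ and supported in $K_n^{r-1}$.

The form $F^*\omega^{s-1}$ is a constant multiple of the sum of the forms $\bigwedge_{i\in I}\ddc|F_i|^2$ with $|I|=s-1$. These are all treated in the same way, so we only estimate
\[
\Lambda:=\int_{D''_n}\omega^{j+1}\wedge\ddc|F_1|^2\wedge\dots\wedge\ddc|F_{s-1}|^2.
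\]
Fix a disc $\Delta\subset\C$ with $D\subset\Delta^k$. Let $c_1,\dots,c_{s-1}$ be independent random variables, uniformly distributed in $\Delta$, and denote by $\E$ the expectation. For $0\le r\le s-1$, set
\[
X_r:=\{x\in D_n:\ F_1(x)=c_1,\dots,F_r(x)=c_r\}.
\]
By Sard's theorem, $(c_1,\dots,c_r)$ is almost surely a regular value of $(F_1,\dots,F_r)$ for every $r$. Then $X_r$ is a closed submanifold of $D_n$ of dimension $k-r$, possibly empty. Define
\[
m_r:=\int_{X_r\cap K_n^r}\omega^j\wedge\theta^{s-r}.
\]

By Fubini's theorem, $\Lambda\simeq\E\int_{X_{s-1}\cap D''_n}\omega^{j+1}$. We apply \eqref{e:MS} on $X_{s-1}$ with $h=\chi_n^s$. Together with Lemma \ref{l:cutoff}(i), this gives
\begin{equation}\label{e:Lambda}
\Lambda\lesssim\E(m_{s-1}^\gamma).
\end{equation}

It remains to bound this moment. Let $1\le r\le s-1$. The Poincar\'e--Lelong formula on $X_{r-1}$ and Lemma \ref{l:cutoff}(i) yield
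\begin{align*}
m_r\le\int_{X_r}\chi_n^r\,\omega^j\wedge\theta^{s-r}
&=\int_{X_{r-1}}\log|F_r-c_r|\,\ddc\chi_n^r\wedge\omega^j\wedge\theta^{s-r}\\
&\lesssim\int_{X_{r-1}\cap K_n^{r-1}}\big|\log|F_r-c_r|\big|\,\omega^j\wedge\theta^{s-r+1}.
\end{align*}
The last integral is taken against a measure of mass $m_{r-1}$ which does not depend on $c_r$. By H\"older's inequality,
\[
m_r^\gamma\lesssim m_{r-1}^{\gamma-1}\int_{X_{r-1}\cap K_n^{r-1}}\big|\log|F_r-c_r|\big|^\gamma\,\omega^j\wedge\theta^{s-r+1}.
\]
The average of $|\log|\zeta-c_r||^\gamma$ over $c_r\in\Delta$ is bounded uniformly for $\zeta\in\Delta$. Integrating first in $c_r$, we get $\E(m_r^\gamma)\lesssim\E(m_{r-1}^\gamma)$. Hence \eqref{e:Lambda} gives $\Lambda\lesssim m_0^\gamma$.

Expanding $\theta^s$ shows that $m_0\lesssim\sum_{i\le s}\lam_{i,n}(D')$, which proves the first assertion. The second one follows by taking $n$-th roots, since $\max_{i\le s}\lam_i^+=\lam_s^+$ by \eqref{e:BDR}.
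\end{proof}

\section{Inequalities for the dynamical degrees of type II}\label{s:II}

Since $d_s^+\ge1$, the following proposition completes the proof of Theorems \ref{t:HL} and \ref{t:PL}.

\begin{proposition}\label{p:II}
For $1\le s<t\le p$, we have
\[
d_{t,n}(D'')\lesssim n^t\big(1+n^{k-s}d_{s,n}(D')\big)^{t/s}.
\]
\end{proposition}

We fix $s\le p-1$. Choose a smooth function $0\le\chi\le1$, equal to $1$ on $D''$, with compact support $K\subset D'$. Choose also a lattice having a fundamental domain whose interior contains $\overline D$, and view $D$ as a subset of the quotient torus $\T$. With the notation of Lemma \ref{l:cutoff},
\[
\alpha_n:=\chi_n\,(f^n)^*\omega
\]
is a smooth positive form on $\T$. By that lemma, there is $L\ge2$ such that
\[
\alpha_n\le L^n\omega\quad\text{and}\quad\alpha_n(x-y)\ge\alpha_n(x)-L^n\|y\|\,\omega\quad\text{for all }x,y.
\]
Hence $\beta_n:=\alpha_n+L^{-kn}\omega$ satisfies \eqref{e:slow} with $\eps=\frac12L^{-(k+1)n}$. Let $\Omega_n=\omega+\ddc v_n$ and $m_n:=\int_\T\beta_n^s\wedge\Omega_n^{k-s}$ be given by Theorem \ref{t:kahler}. On $D$ we have
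\begin{equation}\label{e:phi}
\Omega_n=\ddc\varphi_n,\quad\text{where }\varphi_n:=\|x\|^2+v_n\text{ satisfies }\|\varphi_n\|_{L^\infty(D)}\lesssim n.
\end{equation}

We want to bound $m_n$ in terms of $d_{s,n}(D')$. When $p<k$, the form $\Omega_n^{k-s}$ is not horizontal, so we first modify it away from $K$.

\begin{claim}\label{cl:1}
There is a smooth horizontal positive closed form $S_n$ of bi-dimension $(s,s)$ on $D'$ such that $S_n=\Omega_n^{k-s}$ on $K$ and $\|S_n\|_{D'}\lesssim n^{k-s}$.
\end{claim}

\begin{proof}
If $p=k$, take $S_n:=\Omega_n^{k-s}$. Its mass is at most $\int_\T\omega^k$.

Assume that $p<k$. Since $N'$ is convex, there is a smooth convex function $\psi$ on $\C^{k-p}$ such that $\psi<-1$ on $\pi_N(K)$ and $\psi>1$ outside a compact subset of $N'$. Let $\widetilde\max$ be a regularized maximum \cite[Chapter I]{Demailly}. This is a smooth convex function of $(a,b)$, non-decreasing in each variable, and equal to $\max(a,b)$ when $|a-b|\ge1$. Set $A_n:=1+\|\varphi_n\|_{L^\infty(D)}$ and
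\[
\widetilde\varphi_n(z,w):=\widetilde\max\big(\varphi_n(z,w),A_n\psi(w)\big),\qquad S_n:=(\ddc\widetilde\varphi_n)^{k-s}.
\]
The function $\widetilde\varphi_n$ is smooth and psh on $D$. It is equal to $\varphi_n$ where $\psi<-1$, hence near $K$. Where $\psi>1$, it depends only on the $k-p$ variables $w$. Since $k-s>k-p$, the form $S_n$ vanishes there. So $S_n$ is horizontal in $D'$. Finally, $|\widetilde\varphi_n|\lesssim n$ on $D$, and \eqref{e:CLN} applied to the current $\omega^s$ bounds the mass of $S_n$ on $D'$.
\end{proof}

\begin{claim}\label{cl:2}
We have $m_n\lesssim1+n^{k-s}d_{s,n}(D')$.
\end{claim}

\begin{proof}
The binomial formula and the bound $\alpha_n\le L^n\omega$ give $\beta_n^s\le\alpha_n^s+2^s\omega^s$. By Stokes' formula, $\int_\T\omega^s\wedge\Omega_n^{k-s}=\int_\T\omega^k$. The form $\alpha_n^s$ is supported in $K_n\subset K\cap D'_n$ and is at most $(f^n)^*\omega^s$ there. So Claim \ref{cl:1} gives
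\[
\int_\T\alpha_n^s\wedge\Omega_n^{k-s}\le\int_{D'_n}S_n\wedge(f^n)^*\omega^s\le\|S_n\|_{D'}\,d_{s,n}(D')\lesssim n^{k-s}d_{s,n}(D').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:II}]
On $D''_n$ we have $(f^n)^*\omega=\alpha_n\le\beta_n$. By Theorem \ref{t:kahler}(iii),
\begin{equation}\label{e:pointwise}
(f^n)^*\omega^t\lesssim m_n^{t/s}(\ddc\varphi_n)^t\quad\text{on }D''_n,\text{ for all }t\ge s.
\end{equation}
Let $S$ be a horizontal positive closed current of bi-dimension $(t,t)$ and mass $1$ on $D''$. By \eqref{e:phi}, \eqref{e:pointwise} and Lemma \ref{l:CLN},
\[
\int_{D''_n}S\wedge(f^n)^*\omega^t\lesssim m_n^{t/s}n^t,
\]
uniformly in $S$. We conclude with Claim \ref{cl:2}.
\end{proof}

\begin{remark}
The proof gives a formula for $d_s^+$, $1\le s\le p-1$, which involves no currents. Let $\kappa_n$ be the infimum of $\|\varphi\|_{L^\infty(D)}^s$ over the smooth psh functions $\varphi$ on $D$ such that $(f^n)^*\omega^s\le(\ddc\varphi)^s$ on $D''_n$. Lemma \ref{l:CLN} and \eqref{e:pointwise} with $t=s$ give $d_{s,n}(D'')\lesssim\kappa_n\lesssim n^sm_n$. By Claim \ref{cl:2}, $d_s^+=\limsup\kappa_n^{1/n}$.
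\end{remark}

\section{Horseshoes with prescribed dynamical degrees}\label{s:horseshoes}

In this section $M=\D^p$ and $N=\D^{k-p}$, and $M',M'',N',N''$ are polydiscs centred at $0$.

\begin{definition}
A \emph{diagonal system} in $\C^p$ is a finite non-empty set $\Gc$ of maps
\[
g(z)=(g_1(z_1),\dots,g_p(z_p)),\qquad g_i(\zeta)=g_i(0)+r_i(g)\zeta,\qquad r_i(g)>0,
\]
such that the sets $g(\overline\D^p)$ are pairwise disjoint and contained in $\D^p$. For $I\subset\{1,\dots,p\}$, we set $g_I:=(g_i)_{i\in I}$, $\Gc_I:=\{g_I:g\in\Gc\}$, and $r_I(g):=\prod_{i\in I}r_i(g)$. We also set
\[
\Sigma_s(\Gc):=\max_{|J|=p-s}\ \sum_{g\in\Gc}r_J(g)^2.
\]
\end{definition}

If $p=k$, we associate with $\Gc$ the polynomial-like map $f$ equal to $g^{-1}$ on $g(\D^p)$. If $p<k$, we take a diagonal system $\mathcal H$ in $\C^{k-p}$ with $|\mathcal H|=|\Gc|$, and a bijection $g\mapsto h_g$ from $\Gc$ to $\mathcal H$. We then set
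\[
f(z,w):=(g^{-1}(z),h_g(w))\quad\text{on }g(\D^p)\times\D^{k-p}.
\]
This map is H\'enon-like. Its inverse is of the same form, with $\Gc$ and $\mathcal H$ exchanged. In both cases we call $f$ a \emph{horseshoe}.

\begin{proposition}\label{p:horseshoe}
For $0\le s\le p$, the degrees of $f$ have the following properties:
\begin{enumerate}
\item[{\rm(i)}] $\lam_s^+=\Sigma_s(\Gc)$;
\item[{\rm(ii)}] $d_s^+\le\max_{|I|=s}|\Gc_I|$;
\item[{\rm(iii)}] if $|I|=s$ and all the maps in a subset $\Gc'\subset\Gc$ have the same components $g_i$ for $i\notin I$, then $d_s^+\ge|\Gc'|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gc^n$ be the set of compositions of $n$ elements of $\Gc$. The set $D'_n$ is the disjoint union of the cells $\sigma(M')\times N'$ with $\sigma\in\Gc^n$. On such a cell, the differential of $f^n$ is constant and diagonal. Its first $p$ entries are the numbers $r_i(\sigma)^{-1}>1$, and the other ones lie in $(0,1)$.

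(i) On the cell of $\sigma$ we have $\omega^{k-s}\wedge(f^n)^*\omega^s\simeq\sum_{|I|=s}r_I(\sigma)^{-2}\omega^k$, where $I\subset\{1,\dots,p\}$. The volume of the cell is $\simeq\prod_{i\le p}r_i(\sigma)^2$. Hence
\[
\lam_{s,n}(D')\simeq\sum_{|J|=p-s}\ \sum_{\sigma\in\Gc^n}r_J(\sigma)^2=\sum_{|J|=p-s}\Big(\sum_{g\in\Gc}r_J(g)^2\Big)^n.
\]

(ii) For a composition $\tau$ of $n$ elements of $\Gc_I$ and for $i\in I$, set
\[
u_{\tau,i}:=\log\big(|z_i-\tau_i(0)|^2+r_i(\tau)^2\big).
\]
This function is smooth and psh, and $|u_{\tau,i}|\lesssim n$ on $D$. Where $z_i\in\tau_i(\D)$, it satisfies $4\,\ddc u_{\tau,i}\ge r_i(\tau)^{-2}\ddc|z_i|^2$. On the cell of $\sigma$ we have $(f^n)^*\omega\le\omega+\sum_{i\le p}r_i(\sigma)^{-2}\ddc|z_i|^2$. It follows that, on all of $D'_n$,
\[
(f^n)^*\omega^s\lesssim\sum_{|I|\le s}\ \sum_{\tau\in(\Gc_I)^n}\omega^{s-|I|}\wedge\bigwedge_{i\in I}\ddc u_{\tau,i}.
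\]
Indeed, on the cell of $\sigma$ the terms with $\tau=\sigma_I$ already suffice, and the other terms are positive. Lemma \ref{l:CLN} gives $d_{s,n}(D'')\lesssim n^s\sum_{|I|\le s}|\Gc_I|^n$. Since $|\Gc_I|$ is non-decreasing in $I$, this proves (ii).

(iii) For $i\notin I$, let $\zeta_i$ be the fixed point of the common component $g_i$. Consider the horizontal $s$-dimensional polydisc
\[
P:=\{(z,0)\in D':\ z_i=\zeta_i\text{ for all }i\notin I\}.
\]
For each $\sigma\in(\Gc')^n$, the map $f^n$ sends the part of $P$ in the cell of $\sigma$ bijectively onto a translate of $P$. Testing on the current of integration on $P$ gives $d_{s,n}(D')\ge|\Gc'|^n$.
\end{proof}

The two bounds for $d_s^+$ coincide in the following situation. A finite non-empty set $A\subset\N^p$ is a \emph{down-set} if $a\in A$, $a'\in\N^p$ and $a'_i\le a_i$ for all $i$ imply $a'\in A$. Let $\N^I$ be the set of points of $\N^p$ whose coordinates outside $I$ vanish. The projection of a down-set $A$ on $\N^I$ is $A\cap\N^I$.

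\begin{corollary}\label{c:downset}
Let $A\subset\{0,\dots,R-1\}^p$ be a down-set, and let $\Gc$ consist of the maps $z\mapsto(a+z/3)/R$ with $a\in A$. Then $d_s^+=\max_{|I|=s}|A\cap\N^I|$ for all $0\le s\le p$.
\end{corollary}

\begin{proof}
We have $|\Gc_I|=|A\cap\N^I|$. Apply Proposition \ref{p:horseshoe}(ii), and then (iii) to the maps indexed by $A\cap\N^I$.
\end{proof}

For these horseshoes, the inequality $(d_{s+1}^+)^s\le(d_s^+)^{s+1}$ is a form of the Loomis--Whitney inequality \cite{LW} between the sizes of the projections of a finite set.

\begin{proof}[Proof of Corollary \ref{c:concave}]
There is nothing to prove for $p=1$. For $p=2$, log-concavity of the degrees of type II means $d_2^+\le(d_1^+)^2$, which holds by Theorems \ref{t:HL} and \ref{t:PL}.

For $p\ge3$, apply Corollary \ref{c:downset} to
\[
A:=\{0,1\}^3\cup\{(2,0,0)\}\subset\N^3\subset\N^p.
\]
We get $d_1^+=3$, $d_2^+=5$ and $d_3^+=9$, so that $(d_2^+)^2=25<27=d_1^+d_3^+$.

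For $p\ge2$, let $\Gc$ consist of two homotheties with different ratios $r$ and $r'$. By Proposition \ref{p:horseshoe}(i), $\lam_s^+=r^{2(p-s)}+(r')^{2(p-s)}$. This sequence is strictly log-convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
In this proof the implicit constants depend only on $k$. Let $1\le p\le k$, let $(a_s,b_s)$ be $p$-admissible, and set $q:=\lceil k2^{k+1}a_p\rceil$. We construct a diagonal system $\Gc$ in $\C^p$ with exactly $q$ elements, whose horseshoes satisfy $d_s^+\simeq a_s$ and $\lam_s^+\simeq b_s$. This proves (i). It also proves (ii), because the systems obtained from the two given pairs have the same cardinality.

Let $\eps>0$ be small. For $0\le t\le p$, an integer $m\ge1$ and $\eps\le r\le1$, let $\Bc(t,m,r)$ be the family of the $m^t$ maps
\[
z\mapsto\Big(\frac{l_1}m+\eps z_1,\dots,\frac{l_t}m+\eps z_t,\ rz_{t+1},\dots,rz_p\Big),\qquad l_1,\dots,l_t\in\{0,\dots,m-1\}.
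\]
If $\eps<1/(2m)$, they send $\overline\D^p$ onto disjoint subsets of $\overline\D^p$. The family $\Bc=\Bc(t,m,r)$ satisfies
\begin{equation}\label{e:block}
|\Bc_I|\le m^{\min(|I|,t)},\qquad\Sigma_s(\Bc)=m^tr^{2(p-s)}\ \text{ if }t\le s,\qquad\Sigma_s(\Bc)\le m^t\eps^2\ \text{ if }t>s.
\end{equation}
We use the following $2p$ families.
\begin{itemize}
\item For $1\le t\le p-1$, we set $\Ac_t:=\Bc(t,\lceil a_t^{1/t}\rceil,\eps)$.
\item For $0\le t\le p-1$, we set $\Bc_t:=\Bc(t,\lceil b_t^{1/t}\rceil,1)$ if $b_t>1$, and $\Bc_t:=\Bc(t,1,b_t^{1/(2p-2t)})$ if $b_t\le1$. The first case does not occur for $t=0$, since $b_0\le a_0=1$.
\item Each of the $2p-1$ families above has at most $2^pa_p$ elements, so together they have fewer than $q$. We choose $\Ac_p\subset\Bc(p,\lceil q^{1/p}\rceil,\eps)$ so that the total number of elements is $q$.
\end{itemize}
We take $\eps$ so small that these families are well defined, with disjoint images, and $q\eps^2\le b_0$. Number them by $l=0,\dots,2p-1$, and compose the maps of the $l$-th family on the left with
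\[
z\mapsto\frac{(l,\dots,l)+z/3}{2p}.
\]
The union of the resulting families is a diagonal system $\Gc$ with $q$ elements. For $s=p$ we have $d_p^+=\lam_p^+=q\simeq a_p=b_p$. Assume from now on that $s<p$.

We first estimate $d_s^+$. We have $d_0^+=1=a_0$, so let $s\ge1$. Proposition \ref{p:horseshoe}(iii), applied to the maps coming from $\Ac_s$, gives $d_s^+\ge a_s$. For the upper bound, let $|I|=s$. The family $\Bc_0$ contributes one element to $\Gc_I$. A family of index $t\ge1$ has parameter $m\lesssim a_t^{1/t}$, by (A3). By \eqref{e:block}, the number of elements it contributes is $\lesssim a_t^{\min(s,t)/t}$, which is at most $a_s$ by (A1). So $d_s^+\lesssim a_s$ by Proposition \ref{p:horseshoe}(ii).

We now estimate $\lam_s^+$. By Proposition \ref{p:horseshoe}(i), it is comparable to the largest value of $\Sigma_s$ on the $2p$ families. By \eqref{e:block}, $\Sigma_s(\Bc_s)\simeq b_s$. On the families $\Ac_t$, and on the families $\Bc_t$ with $t>s$, the value of $\Sigma_s$ is at most $q\eps^2\le b_s$. Finally, let $t<s$. If $b_t>1$, then $\Sigma_s(\Bc_t)\lesssim b_t\le b_s$. If $b_t\le1$, then $\Sigma_s(\Bc_t)=b_t^{(p-s)/(p-t)}\le b_s$ by (A2). Hence $\lam_s^+\simeq b_s$.
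\end{proof}

We end with the exact realization announced in the Introduction.

\begin{proposition}\label{p:exact}
Let $C:=2^p+2p$. Let $1=a_0,a_1,\dots,a_p$ be integers such that
\[
Ca_s\le a_{s+1}\ \text{ for }0\le s\le p-1\qquad\text{and}\qquad Ca_{s+1}^{1/(s+1)}\le a_s^{1/s}\ \text{ for }1\le s\le p-1.
\]
Then there is a diagonal system in $\C^p$ whose horseshoes satisfy $d_s^+=a_s$ for all $s$.
\end{proposition}

\begin{proof}
Identify $\N^t$ with $\N^{\{1,\dots,t\}}\subset\N^p$. For $1\le t\le p$, set $m_t:=\lceil a_t^{1/t}\rceil$ and $Q_t:=\{0,\dots,m_t-1\}^t$. Set also $Q_{p+1}:=\{0\}$. The hypotheses give $a_t^{1/t}\ge C$, and $m_t\le2a_s^{1/s}/C$ for $t>s\ge1$.

Starting from $A_0:=\{0\}$, we construct down-sets $A_t\subset\N^t$ with $|A_t|=a_t$ and
\[
A_{t-1}\cup(Q_{t+1}\cap\N^t)\ \subset\ A_t\ \subset\ A_{t-1}\cup Q_t.
\]
This is possible for the following reason. The set on the left is a down-set with at most $(1/C+2/C)a_t\le a_t$ elements. It is contained in the down-set on the right, which has at least $a_t$ elements. One passes from the first to the second through down-sets, by adding one minimal missing point at a time.

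Since $Q_t\cap\N^{t-1}\subset A_{t-1}$, we have $A_t\cap\N^{t-1}=A_{t-1}$. So $A:=A_p$ satisfies $|A\cap\N^s|=a_s$ for all $s$. Let $I\ne\{1,\dots,s\}$ have $s$ elements. Since $A\subset A_{s-1}\cup Q_s\cup\dots\cup Q_p$, we get
\[
|A\cap\N^I|\le a_{s-1}+m_s^{s-1}+\sum_{t=s+1}^pm_t^s\le\frac{1+2^{s-1}+2p}C\,a_s\le a_s.
\]
The result follows from Corollary \ref{c:downset}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR} F. Bianchi, T.-C. Dinh, K. Rakhimov, Monotonicity of dynamical degrees for H\'enon-like and polynomial-like maps, \emph{Trans. Amer. Math. Soc.} {\bf 377} (2024), 6595--6618; arXiv:2307.10665.

\bibitem{BDR2} F. Bianchi, T.-C. Dinh, K. Rakhimov, H\"older continuity and laminarity of the Green currents for H\'enon-like maps, arXiv:2407.01984.

\bibitem{Chen} G. Chen, The J-equation and the supercritical deformed Hermitian--Yang--Mills equation, \emph{Invent. Math.} {\bf 225} (2021), 529--602.

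\bibitem{DP} V. V. Datar, V. P. Pingali, A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds, \emph{Geom. Funct. Anal.} {\bf 31} (2021), 767--814.

\bibitem{Dem93} J.-P. Demailly, A numerical criterion for very ample line bundles, \emph{J. Differential Geom.} {\bf 37} (1993), 323--374.

\bibitem{Demailly} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DNS} T.-C. Dinh, V.-A. Nguyen, N. Sibony, Dynamics of horizontal-like maps in higher dimension, \emph{Adv. Math.} {\bf 219} (2008), 1689--1721.

\bibitem{DS03} T.-C. Dinh, N. Sibony, Dynamique des applications d'allure polynomiale, \emph{J. Math. Pures Appl.} {\bf 82} (2003), 367--423.

\bibitem{DS04} T.-C. Dinh, N. Sibony, Regularization of currents and entropy, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 37} (2004), 959--971.

\bibitem{DS06} T.-C. Dinh, N. Sibony, Geometry of currents, intersection theory and dynamics of horizontal-like maps, \emph{Ann. Inst. Fourier} {\bf 56} (2006), 423--457.

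\bibitem{DS10} T.-C. Dinh, N. Sibony, Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings, in \emph{Holomorphic dynamical systems}, Lecture Notes in Math. {\bf 1998}, Springer, 2010, 165--294.

\bibitem{Dujardin} R. Dujardin, H\'enon-like mappings in $\C^2$, \emph{Amer. J. Math.} {\bf 126} (2004), 439--472.

\bibitem{Gromov} M. Gromov, Convex sets and K\"ahler manifolds, in \emph{Advances in differential geometry and topology}, World Scientific, 1990, 1--38.

\bibitem{GZ} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics {\bf 26}, 2017.

\bibitem{LW} L. H. Loomis, H. Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} {\bf 55} (1949), 961--962.

\bibitem{LV} M. Luo, M. Vergamini, Green currents of holomorphic correspondences on compact K\"ahler manifolds, arXiv:2603.06093.

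\bibitem{LZ} M. Luo, Q. Zhou, Equidistribution of saddle periodic points for H\'enon-like maps, arXiv:2502.20103.

\bibitem{MS} J. H. Michael, L. M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, \emph{Comm. Pure Appl. Math.} {\bf 26} (1973), 361--379.

\bibitem{Skoda} H. Skoda, Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$, \emph{Bull. Soc. Math. France} {\bf 100} (1972), 353--408.

\bibitem{Truong} T. T. Truong, Relative dynamical degrees of correspondences over a field of arbitrary characteristic, \emph{J. Reine Angew. Math.} {\bf 758} (2020), 139--182.

\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I, \emph{Comm. Pure Appl. Math.} {\bf 31} (1978), 339--411.

\end{thebibliography}

\end{document}
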